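\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rmB}{\mathrm B}
\newcommand{\rme}{\mathrm e}

\title[Large deviations at the origin of RWRE]{Large deviations at the origin
of random walk in random environment: a short proof}
\author{Claude}
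\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a random walk in a uniformly elliptic i.i.d.\ environment on $\bZ^d$,
Drewitz, Ram\'irez, Saglietti and Zheng showed that the exponential cost of
being at the origin at a large time is attained, up to an arbitrarily small
error, by travelling to a region where the environment is nearly periodic and
waiting there. We give a short and elementary proof of their theorem,
including Varadhan's formula for the quenched and averaged rate functions at
the origin. The periodic environment is an explicit trap for an exponentially
tilted walk, and the only estimate needed on it is a second moment bound. The
argument treats nestling and non-nestling walks alike.
\end{abstract}

\maketitle

\section{Introduction}

A random walk in random environment (RWRE) is a Markov chain on $\bZ^d$ whose
jump probabilities are sampled at random and then frozen. Its large deviations
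can be measured in a typical fixed environment (the quenched setting) or after
averaging over the environment. The two rate functions differ in general. For
uniformly elliptic i.i.d.\ environments they agree at the origin, where their
value depends only on the convex hull of the support of the one-site law
\cite{CGZ00,V03}. Drewitz, Ram\'irez, Saglietti and Zheng \cite{DRSZ}
identified a strategy which comes arbitrarily close to this value. To be at
the origin at time $N$, the walk runs to a ball of radius of order
$(\log N)^{1/d}$ in which the environment resembles a suitable periodic one,
spends all but $o(N)$ of its time there, and runs back.

The purpose of this article is to give a short proof of the main theorem of
\cite{DRSZ}. The difficulty is that the optimal jump law is a mixture of
elements of the support, whereas each site must carry a single element. After
an exponential tilt, the drifts of the elements in the mixture average to
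zero. At each site $x$ we may therefore place one whose tilted drift has
nonpositive scalar product with $x$. The tilted walk then satisfies
$E|X_n|_2^2\le n$, so it can be brought back to the origin at a cost
$\rme^{-O(\sqrt n)}$. This produces a loop of some fixed length with nearly
the optimal cost per step. Such a loop sees only finitely many sites, and the
lower bounds in the theorem all follow by repeating it.

We now place this argument among earlier work. Large deviation principles for
RWRE were obtained by Greven and den Hollander \cite{GdH94} and by Comets,
Gantert and Zeitouni \cite{CGZ00} for $d=1$, by Zerner \cite{Z98} for nestling
walks in the quenched setting, and by Varadhan \cite{V03} in general. M\"uller
\cite[Section~3.3]{M08} extended Varadhan's computation at the origin to
branching random walks. He passes from the support to its convex hull by
dynamic programming for the spectral radii of finite sets, and concludes with
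a minimax theorem. The proof in \cite{DRSZ} goes through a minimax theorem,
time-periodic environments, a renormalization estimate for the time spent in a
family of parallel strips, and a local limit theorem for periodic
environments. None of these tools is needed here.

Several of our ingredients are known. The tilt and the balance identity
\eqref{eq:balance} appear in the proof of \cite[Proposition~3.4]{DRSZ}, where
they come from a saddle point; we obtain them by differentiating one explicit
function. The exponential Chebyshev bound and the Borel--Cantelli search for a
favorable ball are standard and are also used in \cite{DRSZ}. Pointing the
drifts at a center is the classical trap for nestling walks \cite{Z98,S00},
and favorable finite patterns appear as ``seeds'' in the work of Comets and
Popov \cite{CP07}. The simplification comes from building the trap out of the
\emph{tilted} drifts, which removes the need to control how long the walk
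spends on each type of site.

Section~\ref{sec:not} contains the notation and the statement. The periodic
environment is constructed in Section~\ref{sec:per}, and the theorem is
deduced in Section~\ref{sec:proof}. The appendix, which the theorem does not
use, shows that the environment can also be made of parallel strips.

\section{Notation and results}\label{sec:not}

We mostly keep the notation of \cite{DRSZ}. Let $d\ge1$, let
$\bV:=\{\pm e_1,\dots,\pm e_d\}$ be the set of unit vectors of $\bZ^d$, and
let $\cP$ be the simplex of probability vectors on $\bV$. The \emph{drift} of
$p\in\cP$ is $\rmd(p):=\sum_{e\in\bV}p(e)e$. We write
$\rmB(y,r):=\{x\in\bZ^d:|x-y|_1\le r\}$.

An \emph{environment} is an element $\omega$ of $\cP^{\bZ^d}$. Under the
\emph{quenched law} $P_{x,\omega}$, with expectation $E_{x,\omega}$, the
Markov chain $(X_n)_{n\ge0}$ starts at $x$ and jumps from $y$ to $y+e$ with
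probability $\omega(y,e)$. Let $\bP$ be a law under which the vectors
$\omega(x)$ are i.i.d., and let $P_0:=\int P_{0,\omega}\,\bP(\rmd\omega)$ be
the \emph{averaged law}. Denote by $\cS$ the support of the law of $\omega(0)$
and by $\cK$ its convex hull. Both sets are compact, and
$\Omega_\cS:=\cS^{\bZ^d}$ has full $\bP$-measure. We assume \emph{uniform
ellipticity}: there is $\kappa>0$ with $p(e)\ge\kappa$ for all $p\in\cS$ and
$e\in\bV$. By following a shortest path and then moving back and forth along
an edge, we see that for $\omega\in\Omega_\cS$,
\begin{equation}\label{eq:ell}
P_{x,\omega}(X_n=y)\ge\kappa^n
\qquad\text{whenever $n-|x-y|_1$ is even and nonnegative.}
\end{equation}

The interior and boundary of $\cK$ are taken in $\cP$. As in \cite{DRSZ}, the
walk is called \emph{nestling} if the interior of $\cK$ contains a vector of
zero drift, \emph{marginally nestling} if $\cK$ contains such a vector but its
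interior does not, and \emph{non-nestling} otherwise.

A \emph{period} is a pair $(\n,\p)$, where $\n\in\bN^d$ and $\p$ is a map from
$\mathbf B_\n:=\prod_{i=1}^d\{0,\dots,n_i-1\}$ to $\cP$. It defines the
environment $\omega_{\n,\p}(x):=\p(x\bmod\n)$, and we call the corresponding
chain a \emph{random walk in a periodic environment} (RWPE).

A law $Q$ of the walk \emph{has rate function} $J:\bR^d\to[0,\infty]$ if $J$
is lower semicontinuous and, for every Borel set $A\subseteq\bR^d$,
\begin{equation}\label{eq:ldp}
-\inf_{A^\circ}J\le\liminf_{n\to\infty}\frac1n\log Q\Big(\frac{X_n}n\in A\Big)
\le\limsup_{n\to\infty}\frac1n\log Q\Big(\frac{X_n}n\in A\Big)
\le-\inf_{\bar A}J .
\end{equation}
By \cite[Theorems~2.3 and~3.2]{V03}, the law $P_0$ has a rate function $I_a$,
and for $\bP$-almost every $\omega$ the law $P_{0,\omega}$ has a deterministic
rate function $I_q$. The quenched statement holds for all stationary, ergodic
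and uniformly elliptic environments. Applied to a uniformly chosen translate
of $\omega_{\n,\p}\in\Omega_\cS$, it shows that $P_{0,\omega_{\n,\p}}$ has a
rate function $I_{\n,\p}$. We use these results only to give a meaning to
$I_a(0)$, $I_q(0)$ and $I_{\n,\p}(0)$, and assume nothing about their values.

It remains to define the strategy. Fix a period $(\n,\p)$ and
$\varepsilon,\delta>0$. For $N\ge8$ put $a_N:=\lfloor N/\log N\rfloor$ and
$r_N:=\delta(\log N)^{1/d}$, and for $y\in\bZ^d$ let
\begin{align*}
G^{\varepsilon,\delta}_{N,y}&:=\big\{|\omega(x)-\omega_{\n,\p}(x)|_\infty
  \le\varepsilon\ \text{ for all }x\in\rmB(y,r_N)\big\},\\
T^{\delta}_{N,y}&:=\big\{X_{a_N}=X_{N-a_N}=y,\ \ X_n\in\rmB(y,r_N)
  \text{ for }a_N\le n\le N-a_N,\ \ X_N=0\big\}.
\end{align*}
Then set
\[
G^{\varepsilon,\delta}_{N,\n,\p}:=\bigcup_{y\in\rmB(0,a_N)}
   G^{\varepsilon,\delta}_{N,y},
\qquad
A^{\varepsilon,\delta}_{N,\n,\p}:=\bigcup_{y\in\rmB(0,a_N)}
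   \big(G^{\varepsilon,\delta}_{N,y}\cap T^{\delta}_{N,y}\big).
\]
The last event involves both the environment and the path. Its
$P_{0,\omega}$-probability is that of its section at $\omega$.

\begin{theorem}\label{thm}
For a random walk in a uniformly elliptic i.i.d.\ environment on $\bZ^d$, the
following hold.
\begin{itemize}
\item[(i)] There is $p_*\in\cK$ such that
\begin{equation}\label{eq:rate}
I_q(0)=I_a(0)=-\log\Big(\sum_{e\in\bV}\sqrt{p_*(e)p_*(-e)}\Big)=:I(0).
\end{equation}
If the walk is non-nestling or marginally nestling, then $p_*\in\partial\cK$.

\item[(ii)] For every $\varepsilon>0$ there is a period
$(\n,\p)=(\n_\varepsilon,\p_\varepsilon)$, with $\p$ taking values in $\cS$,
such that
\[
|I(0)-I_{\n,\p}(0)|\le\varepsilon.
\]

\item[(iii)] The period in \textup{(ii)} and a number $\delta_0>0$ can be
chosen so that, for every $\delta\in(0,\delta_0)$,
\begin{equation}\label{eq:bc}
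\bP\Big(\liminf_{N\to\infty}G^{\varepsilon,\delta}_{N,\n,\p}\Big)=1
\end{equation}
and, for $\bP$-almost every $\omega$,
\begin{equation}\label{eq:chain}
\begin{split}
-I(0)-\varepsilon
&\le\liminf_{N\to\infty,\ N\text{ even}}\frac1N
   \log P_{0,\omega}\big(A^{\varepsilon,\delta}_{N,\n,\p}\big)\\
&\le\limsup_{N\to\infty}\frac1N\log P_{0,\omega}(X_N=0)\le-I(0).
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.1]{DRSZ}, whose part (i) goes back to
\cite{CGZ00,V03}. Parts (ii) and (iii) are stated there for non-nestling and
marginally nestling walks, a restriction that we do not need. The requirement
that $\p$ take values in $\cS$ is that of \cite[Proposition~3.4]{DRSZ}.
\end{remark}

\begin{remark}
We have made two conventions of \cite{DRSZ} explicit. First, the lower limit
in \eqref{eq:chain} is taken along even $N$, since the walk cannot be at the
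origin at an odd time. Second, the center $y$ ranges over $\rmB(0,N/\log N)$,
as in Figure~1 and Section~4.2 of \cite{DRSZ}, although the unions in
Section~2 of that paper are indexed by $\mathbf B_\n$. With a fixed finite set
of centers, the event in \eqref{eq:bc} would force $\omega$ to be
$\varepsilon$-close to $\omega_{\n,\p}$ on all of $\bZ^d$. This has
probability zero once the diameter of $\cS$ exceeds $2\varepsilon$.
\end{remark}

\begin{remark}
The periodic environments of \cite[Section~3.2]{DRSZ} consist of homogeneous
strips with a rational normal direction. The theorem does not prescribe this
shape, but Proposition~\ref{prop:strips} shows that it can be achieved with
any rational normal direction.
\end{remark}

\section{Large deviations for RWPE}\label{sec:per}

Let $p_*$ be a maximizer, on the compact set $\cK$, of
\[
F(p):=\sum_{e\in\bV}\sqrt{p(e)p(-e)},
\]
and put $\rho:=F(p_*)$. Then $0<\rho\le1$, by ellipticity and the
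arithmetic--geometric mean inequality. All our lower bounds come from the
following estimate on a single loop.

\begin{proposition}\label{prop:loop}
For every $\varepsilon>0$ there are an even integer $L\ge2$, an odd integer
$M\ge1$ and a period $(\n,\p)$, with $\n=(M,\dots,M)$ and $\p$ taking values
in $\cS$, such that
\begin{equation}\label{eq:loop}
P_{0,\omega_{\n,\p}}(X_L=0)>(\rho\,\rme^{-\varepsilon})^L .
\end{equation}
\end{proposition}

\subsection{The tilted jump probabilities}

Define $\theta\in\bR^d$ by
$\theta_i:=\frac12\log\big(p_*(-e_i)/p_*(e_i)\big)$, so that
\begin{equation}\label{eq:theta}
\rme^{\langle\theta,e\rangle}=\sqrt{\frac{p_*(-e)}{p_*(e)}}
=\frac{\partial F}{\partial p(e)}(p_*)\qquad\text{for all }e\in\bV.
\end{equation}
Write $p_*=\sum_{i=1}^jt_i\sigma_i$ with $\sigma_i\in\cS$, $t_i>0$ and
$\sum_it_i=1$, and set
\[
\sigma_i^*(e):=\rho^{-1}\rme^{\langle\theta,e\rangle}\sigma_i(e).
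\]

\begin{lemma}\label{lem:tilt}
For every $p\in\cK$,
\begin{equation}\label{eq:foc}
\Phi(p):=\sum_{e\in\bV}\rme^{\langle\theta,e\rangle}p(e)\le\Phi(p_*)=\rho .
\end{equation}
Moreover, each $\sigma_i^*$ is a probability vector, and
\begin{equation}\label{eq:balance}
\sum_{i=1}^jt_i\,\rmd(\sigma_i^*)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:theta} we have $\Phi(p_*)=\rho$, and the derivative of
$s\mapsto F(p_*+s(p-p_*))$ at $s=0$ is $\Phi(p)-\Phi(p_*)$. This derivative is
nonpositive because $p_*$ maximizes $F$ on the convex set $\cK$, which proves
\eqref{eq:foc}. The numbers $\Phi(\sigma_i)$ are thus at most $\rho$, and
their average with the positive weights $t_i$ is $\rho$. Hence they all equal
$\rho$, that is, $\sigma_i^*\in\cP$. Finally,
$\sum_it_i\sigma_i^*(e)=\rho^{-1}\sqrt{p_*(e)p_*(-e)}$ is invariant under
$e\mapsto-e$, which gives \eqref{eq:balance}.
\end{proof}

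If $\eta$ is an environment with values in $\{\sigma_1,\dots,\sigma_j\}$, let
$\eta^*$ be obtained from it by replacing each $\sigma_i$ with $\sigma_i^*$.
Multiplying the jump probabilities along an $n$-step path $\pi$ from $0$ to
$x$, we get
\begin{equation}\label{eq:com}
P_{0,\eta}\big((X_0,\dots,X_n)=\pi\big)
=\rho^n\rme^{-\langle\theta,x\rangle}\,
 P_{0,\eta^*}\big((X_0,\dots,X_n)=\pi\big).
\end{equation}

\subsection{A trap for the tilted walk}

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
\emph{Step 1: the trap.} By \eqref{eq:balance}, for each $x\in\bZ^d$ there is
an index $i(x)$ with $\langle x,\rmd(\sigma^*_{i(x)})\rangle\le0$. Put
$\eta(x):=\sigma_{i(x)}$. Then
\[
\sum_{e\in\bV}\eta^*(x,e)\,|x+e|_2^2
=|x|_2^2+2\langle x,\rmd(\sigma^*_{i(x)})\rangle+1\le|x|_2^2+1,
\]
so $E_{0,\eta^*}|X_n|_2^2\le n$ for all $n$. By Markov's inequality,
$P_{0,\eta^*}(|X_{k^2}|_2\le2k)\ge3/4$ for every $k\ge1$.

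\smallskip
\emph{Step 2: closing the loop.} Let $k$ be even and $L:=k^2+2dk$. If
$|X_{k^2}|_2\le2k$, then $|X_{k^2}|_1$ is even and at most $2dk$. Using
\eqref{eq:com} for the first $k^2$ steps and \eqref{eq:ell} for the last $2dk$
steps, we obtain
\[
P_{0,\eta}(X_L=0)\ge\tfrac34\,\rho^{k^2}\,\rme^{-2k|\theta|_2}\,\kappa^{2dk}.
\]
The $L$-th root of the right-hand side tends to $\rho$ as $k\to\infty$. Fix an
even $k$ for which it exceeds $\rho\,\rme^{-\varepsilon}$.

\smallskip
\emph{Step 3: periodization.} Let $M:=2L+1$, and let $\omega_{\n,\p}$ be the
environment which agrees with $\eta$ on $\{-L,\dots,L\}^d$ and is $M$-periodic
in each coordinate. The walk cannot leave this cube in $L$ steps, so
\eqref{eq:loop} holds.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

\subsection{The upper bound}\label{sec:upper}

Let $\omega\in\Omega_\cS$. By \eqref{eq:foc} and the Markov property,
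$E_{0,\omega}[\rme^{\langle\theta,X_n\rangle}]\le\rho^n$. Hence
\begin{equation}\label{eq:upper}
P_{0,\omega}(|X_n|_2\le\alpha n)\le\rme^{\alpha n|\theta|_2}\rho^n
\qquad\text{for all }\alpha\ge0,
\end{equation}
and by integration the same bound holds for $P_0$. Apply the first inequality
of \eqref{eq:ldp} to $A=\{x:|x|_2<\alpha\}$ and let $\alpha\downarrow0$. For
every period with values in $\cS$, this gives
\begin{equation}\label{eq:ge}
\min\{I_q(0),\,I_a(0),\,I_{\n,\p}(0)\}\ge-\log\rho .
\end{equation}

\subsection{The lower bound, and parts (ii) and (iii)}

Fix $\varepsilon>0$, and take $L$, $M$ and $(\n,\p)$ from
Proposition~\ref{prop:loop}.

\smallskip
\noindent\emph{Step 1: stability of the loop.} The probability
$P_{0,\omega}(X_L=0)$ is a polynomial in the finitely many variables
$\omega(x,e)$ with $x\in\rmB(0,L)$. As \eqref{eq:loop} is strict, there is
$\gamma\in(0,\varepsilon]$ such that it remains true for every environment
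which is $\gamma$-close to $\omega_{\n,\p}$ on $\rmB(0,L)$. Since
$\omega_{\n,\p}$ is invariant under translations by $M\bZ^d$,
\begin{equation}\label{eq:stable}
P_{y,\omega}(X_L=y)\ge(\rho\,\rme^{-\varepsilon})^L
\qquad\text{if }y\in M\bZ^d,\ r_N\ge L\text{ and }
\omega\in G^{\gamma,\delta}_{N,y}.
\end{equation}

\smallskip
\noindent\emph{Step 2: finding a good ball.} Because $\p$ takes values in the
support $\cS$,
\[
\beta:=\min_{x\in\mathbf B_\n}\bP\big(|\omega(0)-\p(x)|_\infty\le\gamma\big)>0.
\]
Choose $\delta_0>0$ with $(3\delta_0)^d\log(1/\beta)\le1/2$, and let
$\delta\in(0,\delta_0)$. For large $N$, a ball of radius $r_N$ has at most
$(3r_N)^d=(3\delta)^d\log N$ sites, so
$\bP(G^{\gamma,\delta}_{N,y})\ge N^{-1/2}$ for every $y$.

Let $Y_N$ be the set of those points
\[
y=\big((a_N\bmod2)+2l(\lfloor r_N\rfloor+1)\big)Me_1,\qquad l=0,1,2,\dots,
\]
which lie in $\rmB(0,a_N)$. They belong to $M\bZ^d$, and $a_N-|y|_1$ is even
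because $M$ is odd. The balls $\rmB(y,r_N)$, $y\in Y_N$, are disjoint. Their
number is of order $a_N/r_N$, and so exceeds $N^{3/4}$ for large $N$. By
independence, the event $H_N:=\bigcup_{y\in Y_N}G^{\gamma,\delta}_{N,y}$ then
satisfies
\[
\bP(H_N^c)\le(1-N^{-1/2})^{N^{3/4}}\le\exp(-N^{1/4}).
\]
By the Borel--Cantelli lemma, almost surely $H_N$ occurs for all large $N$.
Since $H_N\subseteq G^{\varepsilon,\delta}_{N,\n,\p}$, this proves
\eqref{eq:bc}.

\smallskip
\noindent\emph{Step 3: repeating the loop.} Let $N$ be even with $r_N\ge L$,
let $\omega\in H_N\cap\Omega_\cS$, and pick $y\in Y_N$ with
$\omega\in G^{\gamma,\delta}_{N,y}\subseteq G^{\varepsilon,\delta}_{N,y}$.
Write $N-2a_N=mL+s$ with $0\le s<L$, and note that $s$ is even. Require the
walk to go from $0$ to $y$ in $a_N$ steps, to make $m$ loops of length $L$ and
one of length $s$ based at $y$, and to go back to $0$ in $a_N$ steps. The
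loops stay in $\rmB(y,L)\subseteq\rmB(y,r_N)$, so $T^\delta_{N,y}$ occurs. By
the Markov property, with \eqref{eq:stable} for the $m$ loops and
\eqref{eq:ell} for the other three pieces,
\begin{equation}\label{eq:lower}
P_{0,\omega}(X_N=0)\ge P_{0,\omega}\big(A^{\varepsilon,\delta}_{N,\n,\p}\big)
\ge\kappa^{2a_N+s}(\rho\,\rme^{-\varepsilon})^{mL}
\ge\kappa^{2a_N+L}(\rho\,\rme^{-\varepsilon})^{N}.
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.} Almost surely, \eqref{eq:lower} holds for
all large even $N$. Integrating it over $H_N$ gives
$P_0(X_N=0)\ge\frac12\kappa^{2a_N+L}(\rho\,\rme^{-\varepsilon})^N$ for large
even $N$. Also, \eqref{eq:loop} and the Markov property give
$P_{0,\omega_{\n,\p}}(X_{mL}=0)\ge(\rho\,\rme^{-\varepsilon})^{mL}$ for all
$m$. As $a_N=o(N)$, the last inequality of \eqref{eq:ldp} with $A=\{0\}$
yields
\begin{equation}\label{eq:le}
\max\{I_q(0),\,I_a(0),\,I_{\n,\p}(0)\}\le-\log\rho+\varepsilon .
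\end{equation}
Since $\varepsilon$ is arbitrary, \eqref{eq:ge} and \eqref{eq:le} show that
$I_q(0)=I_a(0)=-\log\rho$, which is \eqref{eq:rate}. The same two bounds then
give part (ii). In \eqref{eq:chain}, the first inequality follows from
\eqref{eq:lower}, the second from the inclusion
$A^{\varepsilon,\delta}_{N,\n,\p}\subseteq\{X_N=0\}$, and the third from
\eqref{eq:upper} with $\alpha=0$. This proves part (iii).

\subsection{The maximizer lies on the boundary}

Suppose that $p_*$ is an interior point of $\cK$. For each $e\in\bV$ we can
then move a small mass from $-e$ to $e$ without leaving $\cK$, and
\eqref{eq:foc} gives
$\rme^{\langle\theta,e\rangle}\le\rme^{-\langle\theta,e\rangle}$. Thus
$\theta=0$. By \eqref{eq:theta}, $p_*$ is symmetric, so it has zero drift and
the walk is nestling. In the other two cases we must therefore have
$p_*\in\partial\cK$. This completes part (i) and the proof of
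Theorem~\ref{thm}. \qed

\appendix
\section{Environments made of strips}

Section~\ref{sec:proof} uses no property of the period beyond those listed in
Proposition~\ref{prop:loop}. The following variant can therefore be
substituted for it.

\begin{proposition}\label{prop:strips}
Let $u\in\bZ^d\setminus\{0\}$. In Proposition~\ref{prop:loop}, and hence in
Theorem~\ref{thm}, the period can be chosen so that $\omega_{\n,\p}(x)$
depends only on $\langle x,u\rangle$.
\end{proposition}

\begin{proof}
We trap the walk near several parallel hyperplanes in turn, in such a way that
its displacements along them cancel. Below, $k$ is a large integer and $C$
denotes constants which do not depend on $k$.

\smallskip
\emph{Step 1: pairing the drifts.} Put $v_i:=\rmd(\sigma_i^*)$ and
$h_i:=\langle v_i,u\rangle$. By \eqref{eq:balance}, the vector
$(t_1,\dots,t_j)$ belongs to the polytope
\[
\Big\{s\in[0,\infty)^j:\ \sum_is_i=1,\ \sum_is_ih_i=0\Big\}.
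\]
At a vertex $s$, the vectors $(1,h_i)$ with $s_i>0$ are linearly independent.
So the support of a vertex is a set $\{i,i'\}$, where either $h_i>0>h_{i'}$,
or $i=i'$ and $h_i=0$. Write $(t_1,\dots,t_j)$ as a convex combination of
vertices, with weights $\lambda_1,\dots,\lambda_R$. Then \eqref{eq:balance}
becomes
\begin{equation}\label{eq:pairs}
\sum_{l=1}^R\lambda_lb_l=0,
\end{equation}
where $b_l$ is orthogonal to $u$ and lies on the segment $[v_i,v_{i'}]$
associated with the $l$-th vertex. Set $c_l:=(v_i-v_{i'})/(h_i-h_{i'})$ if
$i\ne i'$, and $c_l:=0$ otherwise. Then $v=b_l+\langle v,u\rangle c_l$ for
both $v=v_i$ and $v=v_{i'}$.

\smallskip
\emph{Step 2: one hyperplane.} Let $\eta_l(x):=\sigma_i$ if
$\langle x,u\rangle<0$, and $\eta_l(x):=\sigma_{i'}$ otherwise. Write
$W_n:=\langle X_n,u\rangle$. Under $P_{0,\eta_l^*}$, the process
$W_n^2+(k^2-n)|u|_2^2$, $0\le n\le k^2$, is a nonnegative supermartingale,
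because $h_i\ge0\ge h_{i'}$. Moreover, $X_n-nb_l-W_nc_l$ is a martingale with
bounded increments, by the choice of $c_l$. Put
$m_l:=\lfloor\lambda_lk^2\rfloor$. By the maximal inequality for the first
process and Chebyshev's inequality for the second, the event
\[
D_l:=\Big\{\max_{n\le m_l}|W_n|<2k|u|_2,\ \
  |X_{m_l}-\lambda_lk^2b_l|_1\le Ck\Big\}
\]
has $P_{0,\eta_l^*}$-probability at least $1/2$ for a suitable $C$. By
\eqref{eq:com},
\begin{equation}\label{eq:slab}
P_{0,\eta_l}(D_l)\ge\rho^{m_l}
  \exp\big(-\lambda_lk^2\langle\theta,b_l\rangle-Ck\big).
\end{equation}

\smallskip
\emph{Step 3: concatenation.} For $1\le l\le R$, let $z_l$ be a lattice point
nearest to $5klu+k^2\sum_{l'<l}\lambda_{l'}b_{l'}$. Since
$\langle z_l,u\rangle=5kl|u|_2^2+O(1)$ and $|u|_2\ge1$, the slabs
$\{x:|\langle x-z_l,u\rangle|<2k|u|_2\}$ are disjoint for large $k$. Let
$\eta(x):=\eta_l(x-z_l)$ on the $l$-th slab, and $\eta(x):=\sigma_1$ outside
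the slabs. Then $\eta(x)=f(\langle x,u\rangle)$ for some $f:\bZ\to\cS$.

Require the walk to go from $0$ to $z_1$, realize the translate of $D_1$, go
to $z_2$, realize the translate of $D_2$, and so on, and to go to $0$ after
realizing the translate of $D_R$. Each connecting piece covers a distance at
most $Ck$; for the last one this follows from \eqref{eq:pairs}. The parity of
each distance is deterministic, so we can allot to each piece a deterministic
number $O(k)$ of steps for which \eqref{eq:ell} applies. The total duration is
an even number $L=k^2+O(k)$. When the bounds \eqref{eq:slab} are multiplied,
the terms involving $\theta$ cancel by \eqref{eq:pairs}. Hence, for large $k$,
\[
P_{0,\eta}(X_L=0)\ge\rho^{k^2}\rme^{-Ck}>(\rho\,\rme^{-\varepsilon})^L .
\]
Finally, put $M:=2L|u|_\infty+1$ and replace $f$ by the $M$-periodic function
which agrees with it on $[-L|u|_\infty,L|u|_\infty]\cap\bZ$. This does not
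change the last probability, and it makes $\eta$ periodic with
$\n=(M,\dots,M)$.
\end{proof}

\end{document}
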